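\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}

\title{Collective Almost Synchronization for All Time in Deterministic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Collective Almost Synchronization (CAS), the hubs of a chaotic network
feel a nearly constant local mean field and spend most of their time close to
a stable periodic orbit. For deterministic networks with strongly coupled
hubs, existing proofs cover only a finite time window. We prove CAS over
infinite time, for Lebesgue-almost every initial condition, in networks of
Bernoulli maps whose coupling creates no critical points. On any undirected
graph with $M$ hubs, the mean-square fluctuation of the local mean field at a
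node of degree $k$ is $O((1+M)/k)$, apart from an explicit bias. This needs
neither hyperbolicity of the hubs nor a gap between degrees. When the reduced
hub maps are hyperbolic and nondegenerate, the hubs follow their periodic
patterns for a fraction of time tending to one, and the local mean field has
Gaussian time statistics with the variance of independent nodes. The results
apply to scale-free random graphs with any exponent above two. An example
shows that they can fail when a hub has critical points.
\end{abstract}
\maketitle

Order can appear in a network of chaotic units at couplings far too weak to
synchronize it. A node with many neighbors responds to their average. If that
average hardly moves, the node obeys a low-dimensional equation, which may
have a stable periodic solution. Baptista et al.\ \cite{CAS} named this
phenomenon Collective Almost Synchronization (CAS), and called the periodic
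solution the CAS pattern. Their first criterion for CAS is that the local mean
field obeys the Central Limit Theorem, with a variance inversely proportional
to the degree. Their second is that the pattern is stable. They argued, with
numerical support, that the node then stays near a time-lagged copy of the
pattern for most of the time.

Both the first criterion and this conclusion concern averages along an
infinite trajectory, and neither is proved in Ref.~\cite{CAS}. A reduction for
hubs in a weak interaction limit was given in Ref.~\cite{PvSL}. For hubs that
feel a coupling of order one, the main result is due to Pereira, van Strien
and Tanzi \cite{PvST}. They prove the reduction up to a time exponential in
the largest degree, assuming hyperbolic reduced maps and a gap between hubs
and other nodes. Bian, Lamb and Pereira \cite{BLP} reach infinite times and
power-law graphs for random node dynamics. Their method needs shadowing orbits
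to be ergodically typical. They verify this for random contractions, and
describe the general problem as open. Recent estimates that are uniform in
time require small coupling, so that the whole network is expanding
\cite{ETT}, or strong noise \cite{TT}.

Infinite time brings two new difficulties. First, a hub acts back on its
neighbors. Each is moved very little, but chaos amplifies the displacement,
and the hub might eventually steer them. Second, a rare fluctuation can throw
the hub from its pattern onto a chaotic repeller. The finite-time theory stops
at that moment, and says nothing about how long such excursions last. We
overcome both difficulties, without adding noise.

Consider the network
\begin{equation}
x_i(t+1)=m\,x_i(t)+\sigma\sum_{j=1}^N A_{ij}\,h(x_i(t),x_j(t)) \pmod 1 ,
\label{net}
\end{equation}
where $x_i\in\T=\mathbb{R}/\mathbb{Z}$, $m\ge2$ is an integer,
$h\in C^3(\T^2)$ and $\sigma>0$. The matrix $A$ is the adjacency matrix of a
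simple undirected graph with degrees $k_i\ge1$. The effective couplings
$p_i=\sigma k_i$ are at most a fixed number $P$. For an observable $u$, put
$\langle u\rangle=\int_\T u\,dx$. The local mean field and the mean effective
coupling of the neighbors are
\[
\overline u_i(t)=\frac1{k_i}\sum_jA_{ij}u(x_j(t)),\qquad
\overline p_i=\frac1{k_i}\sum_jA_{ij}p_j .
\]
Let $K\ge1$ bound $h$ and its derivatives of order at most two, and fix
$p_0\in(0,1/(8K)]$. The {\it hubs} are the nodes with $p_i>p_0$, and $M$ is
their number. Degrees may take any values on either side of this threshold.
Our standing assumption is that the coupling never folds the circle:
\begin{equation}
\gamma:=m+P\min\partial_1h>0 .
\label{fold}
\end{equation}
A hub may therefore contract as well as expand. The CAS patterns of node $i$
are the sinks (attracting periodic orbits) of the reduced map $g_{p_i}$, where
\[
g_p(z)=mz+p\int_\T h(z,x)\,dx \pmod 1 .
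\]

\begin{theorem}[Criterion 1]\label{thm1}
There is a constant $C$, depending only on $m,h,P,p_0$, with the following
property. For every network, every node $i$, every $1$-Lipschitz $u$ and every
$T\ge k_i$,
\begin{equation}
\frac1T\sum_{t<T}\Big(|\overline u_i(t)-\langle u\rangle|-C\overline p_i\Big)_+^2
\le C\,\frac{1+M}{k_i}
\label{main1}
\end{equation}
outside a set of initial conditions of Lebesgue measure at most $e^{-T}$.
Hence, for almost every initial condition, Eq.~(\ref{main1}) holds for all
large $T$.
\end{theorem}

In particular, the variance $\mu_i^2$ of $\overline u_i$ along a typical
infinite trajectory is $O((1+M)/k_i+\overline p_i^{\,2})$. The same bound
holds for the mean square of the residual $x_i(t+1)-g_{p_i}(x_i(t))$; see
Eq.~(\ref{disc}). The reason is that a hub without folds can remove only a
bounded amount of entropy from the network per step, whereas displacing the
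mean of $k$ neighbors by $\epsilon$ costs an entropy of order $k\epsilon^2$.
A balance of this kind is known in feedback control \cite{TL}, and bounding
deviations by volumes of orbit segments is a classical method \cite{Young}.

Theorem~\ref{thm1} does not yet give CAS, because a bounded entropy per step
would suffice to hold a hub on its repeller. To exclude this we need three
definitions. A reduced map $g$ is {\it hyperbolic} if it has finitely many
sinks, possibly none, and is uniformly expanding on the complement of their
basins. A sink $(z_s)$ is {\it nondegenerate} if no sequence of continuous
functions $v_s$ on $\T$, with the same period in $s$, solves
\begin{equation}
v_{s+1}(mx)=g'(z_s)\,v_s(x)+h(z_s,x).
\label{cobound}
\end{equation}
A neighbor of a hub is {\it private} if it is adjacent to no other hub. We
also define the {\it frequency} of a set of times to be its upper density.

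\begin{theorem}[CAS]\label{thm2}
Take a sequence of networks with $\sigma\to0$ and $M$ fixed. Suppose that for
each hub $i$:
\begin{itemize}
\item $p_i\to p_i^*$, and $g_i:=g_{p_i^*}$ is hyperbolic with nondegenerate sinks;
\item $\overline p_i\to0$, and for each fixed $n$ the hub eventually has $n$
private neighbors, with $p_j\to0$.
\end{itemize}
Then the following holds for almost every initial condition, with $C$ and
$o(1)$ independent of that initial condition.

(a) Let $i$ be a hub such that $g_i$ has a sink. One can choose at each time a
sink $\Xi$ of $g_{p_i}$ and a time-lag $\tau_i$, changing this choice with
frequency at most $C/k_i$, so that for every $R\ge1$
\begin{equation}
|x_i(t)-\Xi(t-\tau_i)|\le R\,\big(k_i^{-1/2}+\overline p_i\big)
\label{main2}
\end{equation}
fails with frequency at most $C/R^2+o(1)$.

(b) Let $i$ be any node with $k_i\to\infty$ and $k_i\overline p_i^{\,2}\to0$.
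Let $u$ be Lipschitz, and let $\mathcal Z$ be a centered Gaussian variable of
variance $\langle u^2\rangle-\langle u\rangle^2$. If $\varphi$ is bounded and
Lipschitz, or $\varphi(w)=w$, or $\varphi(w)=w^2$, then
\[
\limsup_{T\to\infty}\Big|\frac1T\sum_{t<T}
\varphi\big(\sqrt{k_i}\,(\overline u_i(t)-\langle u\rangle)\big)
-\E\varphi(\mathcal Z)\Big|=o(1).
\]
In particular $k_i\mu_i^2\to\langle u^2\rangle-\langle u\rangle^2$.
\end{theorem}

Time goes to infinity first here, so all excursions are included. Part (a) is
the defining inequality of CAS, with a lag that changes rarely. It implies
that two hubs with the same $p^*$ and a single pattern are almost time-lag
synchronous for a fraction $1-o(1)$ of the time. Part (b) gives the
proportionality $\mu_i^2\propto k_i^{-1}$ together with its constant, so the
order $1/k_i$ in Theorem~\ref{thm1} is optimal.

The proof runs the network backward. A hub that sits at a sink of slope
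$\lambda$ for $\ell$ steps raises the weight of a backward orbit by
$\lambda^{-\ell}$. We show that the past of a few private neighbors allows
this only with probability about $\lambda^{\ell}$. The two factors cancel, and
no entropy is left to prolong an excursion or to bias the other nodes. The
probability estimate is related to the fact that high convolution powers of a
self-similar measure have dimension close to one \cite{FNW}.
Equations like (\ref{cobound}) appear as obstructions in Tsujii's work on skew
products \cite{Tsujii}.

As an example, take $m=2$ and $h(x,x')=\sin2\pi x'-\sin2\pi x$, the coupling
used in Ref.~\cite{PvST}. Condition (\ref{fold}) reads $P<1/\pi$, and the
reduced map has a sink for $1/(2\pi)<p<1/\pi$. Section~E verifies the
hypotheses of Theorem~\ref{thm2}, including $k_i\overline p_i^{\,2}\to0$ at the
hubs, on Chung--Lu scale-free graphs of any exponent $\beta>2$. The map example
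of Ref.~\cite{CAS} has a discontinuous coupling and needs a separate argument.
Section~G proves CAS over infinite time for that model when $2<\beta<3$.

Assumption (\ref{fold}) cannot be dropped. A hub that folds can control all of
its neighbors, in the spirit of Ref.~\cite{OGY}.

\begin{proposition}\label{prop1}
Let $m=2$. For arbitrarily large $k$, the star with $k$ leaves and
$\sigma=1/k$ admits a coupling $h_k$ with the following properties. The $h_k$
are bounded in every $C^r$ norm, and all reduced maps equal the doubling map.
On a nonempty open set of initial conditions, the local mean field of
$u(x)=\cos2\pi x$ at the hub has time average $1-O(1/\log k)$, although
$\langle u\rangle=0$.
\end{proposition}

To conclude, the statistical picture behind CAS holds for all time in a class
of deterministic networks with strongly coupled hubs and two-way interactions.
Our results do not cover the Hindmarsh--Rose and Kuramoto examples of
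Ref.~\cite{CAS}, and we obtain no rate for the terms $o(1)$ in
Theorem~\ref{thm2}. Within its finite window, the theorem of Ref.~\cite{PvST}
also allows folds and directed graphs. Proposition~\ref{prop1} shows that, with
folds, there is no general extension to almost every infinite trajectory.

\section{Supplementary Information}

The letters $C$ and $c$ denote positive constants that do not depend on the
network. In Secs.~C and D they may depend on $M$ and the maps $g_i$. We write
$H$ for the set of hubs and $B$ for the remaining nodes, the {\it bulk}.

\subsection{About the volume carried by backward orbits}

Let $c_0$ be a small constant. If $\sigma M>c_0$, then $M/k_i>c_0/P$ at every
node, and Theorem~\ref{thm1} is trivial. So assume $\sigma M\le c_0$.

Let $F$ be the map (\ref{net}) lifted to $\mathbb{R}^N$. Let $F_0$ be the map on
$\mathbb{R}^B$ obtained by deleting the hubs. Call a $B\times B$ matrix $mI+E$
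{\it tame} if row $j$ of $E$ has absolute sum at most $2Kp_j\le1/4$. Tame
matrices form a convex set and have positive determinant. Their inverses have
$\ell^\infty$ norm at most $4/7$ and diagonal entries $1/m+O(p_j)$.

Put $\|d\|_p=\sum_{j\in B}p_j|d_j|$. The matrix $DF_0$ is tame. Integrating
$d\log\det D=\mathrm{tr}(D^{-1}dD)$ along a segment of tame matrices gives
\begin{equation}
|\log\det DF_0(v)-\log\det DF_0(v')|
\le\sum_{j,l}|DF_0(v)-DF_0(v')|_{jl}\le4K\|v-v'\|_p .
\label{logdet}
\end{equation}
If $d=v-v'$ and $a=F_0(v)-F_0(v')$, then
$m|d_j|\le|a_j|+Kp_j|d_j|+K\sigma\sum_{l\in B}A_{jl}|d_l|$. Multiply by $p_j$,
sum over $j$, and use the symmetry of $A$. This gives
\begin{equation}
\|v-v'\|_p\le\tfrac47\,\|F_0(v)-F_0(v')\|_p .
\label{contract}
\end{equation}

The bulk block of $DF(x)$ is the tame matrix $DF_0(x^B)+\mathrm{diag}(b_j)$,
where $b_j=\sigma\sum_{i\in H}A_{ij}\partial_1h(x_j,x_i)$. Its log-determinant
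is $\log\det DF_0(x^B)+\sum_jb_j(1/m+O(p_j))$. The block of $DF$ with bulk rows
and hub columns has $\ell^\infty$ norm $O(\sigma M)$, and so does the
off-diagonal part of the hub block. Hence the Schur complement of the bulk
block is $\mathrm{diag}(\gamma_i(x))$ plus a matrix of norm $O(\sigma M)$,
where
\[
\gamma_i(x)=m+\sigma\sum_jA_{ij}\partial_1h(x_i,x_j)\ge\gamma .
\]
For small $c_0$ its determinant is positive, with logarithm
$\sum_{i\in H}\log\gamma_i+O(\sigma M^2)$. Thus $F$ and $F_0$ are proper local
diffeomorphisms of Euclidean space, and so they are diffeomorphisms.

Fix $T$. Given $x(T)\in[0,1)^N$ and symbols
$\omega_j(s)\in\{0,\dots,m-1\}$ for $0\le s<T$, define three backward orbits,
all ending at the corresponding coordinates of $x(T)$:
\[
F(x(s))=x(s+1)+\omega(s),\qquad
F_0(y(s))=y(s+1)+\omega^B(s),\qquad
m\hat y(s)=\hat y(s+1)+\omega^B(s).
\]
They are the true, the hub-free and the uncoupled orbit. Since
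$F(x+e)=F(x)+me$ for integer vectors $e$, each initial condition $x(0)$ modulo
$1$ arises from exactly one pair $(x(T),\omega)$. Whatever the hubs do,
\begin{equation}
|x_j(s)-\hat y_j(s)|\le Kp_j\qquad(j\in B).
\label{free}
\end{equation}
Let $Q$ be the measure on pairs $(y(T),\omega^B)$ with density
$\prod_{s<T}1/\det DF_0(y(s))$. It is a probability, being Lebesgue measure on
$\T^B$ written in these coordinates. Put
$V(s)=\log\det DF(x(s))-\log\det DF_0(y(s))$. A change of variables gives, for
every function $\Phi\ge0$ of the initial condition,
\begin{equation}
\int\Phi\,d\Leb=\int dx^H(T)\;\E_Q\sum_{\omega^H}\Phi\,e^{-\sum_{s<T}V(s)} .
\label{change}
\end{equation}

\begin{lemma}\label{lem1}
(i) Uniformly in $T$ and $s$,
\[
V(s)=\sum_{i\in H}\Big[\log\gamma_i(x(s))
+\frac{p_i}{mk_i}\sum_jA_{ij}\partial_1h(x_j(s),x_i(s))
+O(\overline p_i+\sigma M)\Big].
\]
In particular $V(s)\ge-CM$.

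(ii) Changing one symbol $\omega_j(s)$, $j\in B$, changes the logarithm of the
density of $Q$ by at most $Cp_j$.
\end{lemma}

\begin{proof}
The hubs add to the bulk equations a term whose norm $\|\cdot\|_p$ is at most
$K\sum_{i\in H}p_i\overline p_i$. By Eq.~(\ref{contract}),
$\|x^B(s)-y(s)\|_p\le C\sum_{i\in H}\overline p_i$. The sum $\sum_jp_j|b_j|$
obeys the same bound. Part (i) now follows from Eq.~(\ref{logdet}) and the two
determinants computed above.

In (ii), Eq.~(\ref{contract}) shows that $y(s-q)$ moves by at most
$m\,p_j(4/7)^{q+1}$ in the norm $\|\cdot\|_p$, for $q\ge0$. Later states do not
move. Sum Eq.~(\ref{logdet}) over $q$.
\end{proof}

\subsection{About the variance of the local mean field: proof of Theorem~\ref{thm1}}

By Lemma~\ref{lem1}(i) and Eq.~(\ref{change}), every event $\mathcal E$ that
depends only on $(y(T),\omega^B)$ satisfies
\begin{equation}
\Leb(\mathcal E)\le e^{CMT}Q(\mathcal E).
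\label{budget}
\end{equation}

By Lemma~\ref{lem1}(ii), each value of $\omega_j(s)$ has $Q$-probability at
least $e^{-Cp_j}/m$, given $y(T)$ and any other bulk symbols. Reveal the
symbols one at a time. At each step draw a fresh uniform symbol $\xi_j(s)$ and
a fresh Bernoulli variable $\chi_j(s)$ of mean $1-e^{-Cp_j}$. Set
$\omega_j(s)=\xi_j(s)$ if $\chi_j(s)=0$, and use the residual law otherwise.
This realizes $Q$ with all the $\xi$ and $\chi$ independent. Extend them
independently to $s\ge T$. Then $X_j(s)=\sum_{q\ge0}m^{-q-1}\xi_j(s+q)$ is
uniform on $[0,1]$, and the processes $X_j$ are independent.

Assume $\langle u\rangle=0$ and write $k=k_i$. For a set $\mathcal N\subset B$
of neighbors of $i$, define
\[
\hat u_s=\frac1k\sum_{j\in\mathcal N}u(\hat y_j(s)),\qquad
Y_s=\frac1k\sum_{j\in\mathcal N}u(X_j(s)),\qquad
Y'_s=\frac1k\sum_{j\in\mathcal N}\sum_{q\ge0}m^{-q}\chi_j(s+q).
\]
Equation~(\ref{free}) and the construction give
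\begin{equation}
|\overline u_i(s)-\hat u_s|\le K\overline p_i+\frac{k-|\mathcal N|}{k},\qquad
|\hat u_s-Y_s|\le Y'_s+m^{-(T-s)},\qquad \E Y'_s\le C\overline p_i .
\label{compare}
\end{equation}

We use McDiarmid's inequality \cite{McD}: if a function $\psi$ of independent
variables changes by at most $c_a$ when the $a$-th variable changes, then
$\E e^{\psi-\E\psi}\le\exp(\sum_ac_a^2/8)$.

\begin{lemma}\label{lem2}
Let $Z_s=Y_s$ or $Z_s=Y'_s-\E Y'_s$. For every finite set $\mathcal I$ of
times, $\E\exp(ck\sum_{s\in\mathcal I}Z_s^2)\le2^{|\mathcal I|}$.
\end{lemma}

\begin{proof}
Changing $\xi_j(t)$ or $\chi_j(t)$ changes $\sum_s\theta_sZ_s$ by at most
$k^{-1}\sum_{s\le t}|\theta_s|m^{-(t-s)}$. By Young's convolution inequality,
the squares of these bounds sum to at most $4|\theta|^2/k$. Hence
$\E\exp(\sum_s\theta_sZ_s)\le\exp(|\theta|^2/(2k))$. Average this over
independent centered Gaussian $\theta_s$, $s\in\mathcal I$, of variance $k/2$.
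The result is $\E\exp(\frac k4\sum_{s\in\mathcal I}Z_s^2)\le2^{|\mathcal I|/2}$.
\end{proof}

Let $\mathcal N$ consist of all bulk neighbors of $i$, so that
$((k-|\mathcal N|)/k)^2\le M/k$. By Lemma~\ref{lem2}, each of the two sums
$k\sum_{s<T}Z_s^2$ exceeds $a(1+M)T$ with probability at most
$2^Te^{-ca(1+M)T}$. For $T\ge k$, Eq.~(\ref{compare}) then gives
\[
Q\Big(\frac1T\sum_{s<T}(|\hat u_s|-C\overline p_i)_+^2>Ca\,\frac{1+M}{k}\Big)
\le2^{T+1}e^{-ca(1+M)T}\qquad(a\ge1).
\]
Choose the constant $a$ so large that Eq.~(\ref{budget}) bounds the Lebesgue
measure of this event by $e^{-T}$. The first inequality in
Eq.~(\ref{compare}) gives Eq.~(\ref{main1}), and the Borel--Cantelli lemma
completes the proof. \qed

To control all smooth observables together, put
\[
D_i(t)^2=\sum_{r\ge1}r^{-4}\Big|\frac1{k_i}\sum_jA_{ij}e^{2\pi\mathrm{i}rx_j(t)}\Big|^2 .
\]
By Fourier expansion,
$|\overline u_i(t)-\langle u\rangle|\le C\|u''\|_\infty D_i(t)$. Apply
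Theorem~\ref{thm1} to $\cos(2\pi rx)/(2\pi r)$ and $\sin(2\pi rx)/(2\pi r)$,
and sum with weights $r^{-2}$. For almost every initial condition,
\begin{equation}
|x_i(t+1)-g_{p_i}(x_i(t))|\le CD_i(t),\qquad
\limsup_{T\to\infty}\frac1T\sum_{t<T}(D_i(t)-C_1\overline p_i)_+^2\le C\,\frac{1+M}{k_i},
\label{disc}
\end{equation}
with a constant $C_1$.

\subsection{CAS and the excursions away from the pattern}

We now work under the hypotheses of Theorem~\ref{thm2}. Limits are taken along
the sequence of networks, and hubs have $k_i\asymp1/\sigma$.

{\it The reduced maps.} Let $U_i$ be a union of small disjoint open intervals
around the points of the sinks of $g_i$. Choose them so that $g_i$ maps the
closure of each interval into the next one, and so that the product of the
maximal slopes around each cycle is below one. If there is no sink, $U_i$ is
empty. Let $U_i'$ be a neighborhood of the sinks with closure in $U_i$. By
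hyperbolicity, there is $n_0$ such that $(g_i^{n_0})'\ge4$ at points whose
first $n_0$ iterates avoid $U_i'$. Define
\[
\Sigma_i(r)=\sup_z\sum_w\frac1{(g_i^r)'(w)},
\]
where $w$ runs over the points of $g_i^{-r}(z)$ with
$w,\dots,g_i^{r-1}(w)\notin U'_i$. This sequence is submultiplicative.

The inverse branches in the sum contract an interval of fixed size around $z$
exponentially, with bounded distortion and disjoint images. So $\Sigma_i(r)$ is
at most $C$ times the measure of the points that avoid a smaller neighborhood
of the sinks for $r$ steps. A compact invariant expanding set of a $C^2$ circle
map is either the whole circle or a null set \cite[Ch.~III]{dMvS}. Hence
$\Sigma_i(r)\to0$ if there is a sink. By submultiplicativity, for some
$\kappa>0$,
\begin{equation}
\Sigma_i(r)\le C\ \ \text{always},\qquad
\Sigma_i(r)\le Ce^{-\kappa r}\ \ \text{if $g_i$ has a sink}.
\label{pressure}
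\end{equation}

{\it Windows.} Put $\ell=\lceil\sigma^{-1/2}\rceil$ and
$\delta=C_1\max_{i\in H}\overline p_i+\sigma^{1/8}=o(1)$. Cut time into windows
of $\ell$ steps. A window is {\it regular} if $D_i\le\delta$ for all hubs at all
its $\ell+1$ times, and no hub enters its set $U_i$ during it. A hub can leave
$U_i$ only when $D_i>\delta$. So in a regular window each hub is either
{\it inside} or {\it outside} $U_i$ throughout.

By Eq.~(\ref{disc}), the times with $D_i>\delta$ have frequency
$O(\sigma^{3/4})$. Entries and exits alternate, so the irregular windows have
frequency $O(\sigma^{1/4})$. For $T$ a multiple of $\ell$, let $\mathcal R_T$ be
the event that at most a fraction $\sigma^{1/8}$ of the windows before $T$ are
irregular. In a large network, almost every orbit lies in $\mathcal R_T$ for
all large $T$.

In a regular window each hub follows $g_i$ with errors $o(1)$. Since
$\int\partial_1h(x,z)\,dx=0$, Lemma~\ref{lem1}(i) gives there
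\begin{equation}
V(s)=\sum_{i\in H}\log g_i'(x_i(s))+o(1).
\label{Vreg}
\end{equation}

Choose for each hub a set $J_i$ of $n$ private neighbors with $p_j\to0$, and let
$J=\bigcup_iJ_i$. Let $\E_J$ denote the average over independent uniform
symbols of the nodes of $J$. In a regular window, let $\mathcal O$ be the number
of outside hubs whose map $g_i$ has a sink.

\begin{lemma}\label{lem3}
For every $\epsilon>0$ there is $n$ such that the following holds in all large
networks. Label the times of a window $0,\dots,\ell$. For every final state
$x(\ell)$ and all values of the symbols of $B\setminus J$,
\[
\E_J\sum_{\omega^H}\mathbf 1_{\rm regular}\;e^{\kappa\ell\mathcal O}
\prod_{s<\ell}\prod_{i\in H}\frac1{g_i'(x_i(s))}\le e^{\epsilon\ell}.
\]
\end{lemma}

\begin{proof}
Let $L$ be a large multiple of the periods of all sinks. We will choose $n$ in
terms of $L$. Constants do not depend on $L$ or $n$. The terms $o(1)$ may depend
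on them, but are uniform in the final state and the symbols. Put
$\ell_1=\lceil\log^2\sigma\rceil$.

{\it Step 1: the weights.} The final state determines the set $I$ of inside
hubs. For $i\in I$ it also determines the point $z_i(s)$ of the sink whose
interval contains $x_i(s)$. Only one word $\omega_i$ keeps the backward orbit in
these intervals, and this word fixes their lifts. Let $\lambda_i<1$ be the
geometric mean of $g_i'$ along that sink. By forward contraction,
$|x_i(s)-z_i(s)|=o(1)$ for $s\ge\ell_1/2$. So hub $i$ contributes a weight at
most $\lambda_i^{-\ell}e^{o(\ell)}$.

For an outside hub, let $\zeta_i(s)$ be the exact backward orbit of $g_i$ from
$x_i(\ell)$ with the word $\omega_i$. The inverse branch of $g_i^{n_0}$ with these
symbols contracts a fixed neighborhood of $x_i(s)$ by a factor $1/4$. It sends
$x_i(s)$ to within $o(1)$ of $x_i(s-n_0)$. By induction,
$|x_i(s)-\zeta_i(s)|=o(1)$ throughout the window. Hence $\zeta_i$ avoids $U_i'$,
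and the weight of the hub is at most $e^{o(\ell)}/(g_i^\ell)'(\zeta_i(0))$. This
bound does not involve the symbols of $J$. Its sum over the possible words is at
most $e^{o(\ell)}\Sigma_i(\ell)$.

Now fix $\omega^H$, and let $\mathcal A$ be the set of symbols of $J$ that make
the window regular. By Eq.~(\ref{pressure}), it is enough to prove
\begin{equation}
\mathbb{P}_J(\mathcal A)\le
\exp\Big[\ell\Big(\frac{C\log L}{L}+o(1)\Big)\Big]\prod_{i\in I}\lambda_i^{\ell}.
\label{target}
\end{equation}

{\it Step 2: on $\mathcal A$, later symbols predict earlier ones.} Fix one
element of $\mathcal A$ and mark its orbit with a prime. Compare it with any
other element, and put $d_j(s)=|x_j(s)-x_j'(s)|$. By Step 1, $d_i(s)=o(1)$ for
every hub when $s\ge\ell_1/2$. By Eq.~(\ref{free}), $d_l(s)\le2$ for $l\in J$.
The nodes of $B\setminus J$ have the same symbols in both orbits, so
\[
\tfrac74\sum_{j\in B\setminus J}d_j(s)\le
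\sum_{j\in B\setminus J}d_j(s+1)+K\sum_{l\in J\cup H}p_l\,d_l(s).
\]
Since $d(\ell)=0$, we get $\sum_{j\in B\setminus J}d_j(s)=o(1)$ for
$s\ge\ell_1/2$.

Take $i\in I$ and write $\Delta(s)=x_i(s)-x_i'(s)$. Let $\hat y$ be the
uncoupled backward orbit from $x(\ell)$. The differences at the other hubs and
on $B\setminus J$ affect hub $i$ by $o(\sigma)$. The sets $J_{i'}$ with $i'\ne i$
are not adjacent to it. Using also $D_i=o(1)$, we obtain for $s\ge\ell_1/2$
\[
\Delta(s+1)=\big[g_i'(z_i(s))+o(1)\big]\Delta(s)
+\sigma\sum_{j\in J_i}\big[h(z_i(s),\hat y_j(s))-h(z_i(s),\hat y'_j(s))\big]+o(\sigma).
\]
This recursion contracts, so $|\Delta(s)|\le Cn\sigma$ for $s\ge3\ell_1/4$. From
then on the term $o(1)\Delta(s)$ is $o(\sigma)$. Define, for $j\in J_i$,
\[
\Psi_j(0)=0,\qquad
\Psi_j(s+1)=g_i'(z_i(s))\Psi_j(s)+h(z_i(s),\hat y_j(s)),\qquad
S(s)=\sum_{j\in J_i}\Psi_j(s).
\]
Then $\Delta(s)/\sigma=S(s)-S'(s)+o(1)$ for $s\ge\ell_1$. Set
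$a(s)=S'(s)+\Delta(s)/\sigma$. We have shown that
\begin{equation}
|S(s)-a(s)|\le1\quad\text{on }\mathcal A,\qquad \ell_1\le s\le\ell .
\label{predict}
\end{equation}
The quantity $a(s)$ depends only on the symbols at times $\ge s$, because $x(s)$
is computed backward from $x(\ell)$.

{\it Step 3: nondegeneracy.} Given the symbols at times $\ge s$, the variables
$\Psi_j(s)$ are independent and bounded by $C$. We claim that their conditional
variances are at least $c$ for $s\ge\ell_1$. Up to an exponentially small error,
$\Psi_j(s)$ is the solution of the same recursion along an infinite random
backward orbit of $x=\hat y_j(s)$. The variance of that solution is continuous
in $x\in\T$ and periodic in $s$.

Suppose it vanishes at some $(s,x)$. Since $g_i'>0$, the recursion shows that it
vanishes at $(s-r,x')$ whenever $m^rx'=x$ modulo $1$. These points are dense for
each phase of $s$, so the variance vanishes identically. The solution is then a
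continuous function $v_s(x)$ satisfying Eq.~(\ref{cobound}), a contradiction.
Compactness proves the claim.

{\it Step 4: prediction is unlikely.} Take $n\ge4\lambda^{-2L}$ for the mean
slope $\lambda$ of every sink. Put $\nu=\lfloor(\ell-\ell_1)/L\rfloor$ and
$s_b=\ell-bL$ for $0\le b\le\nu$. Let $\E_b$ denote expectation given the
symbols at times $\ge s_b$. For a hub $i\in I$, whose index we omit, put
$S_b=S(s_b)$ and
\[
w_b=\frac{a(s_b)-\E_bS_b}{\sqrt n},\qquad
G_b=\frac{\E_{b+1}S_b-\E_bS_b}{\sqrt n}.
\]
The recursion for $\Psi_j$ gives
$S_b-\E_{b+1}S_b=\lambda^L(S_{b+1}-\E_{b+1}S_{b+1})$. With
Eq.~(\ref{predict}), this implies that on $\mathcal A$
\begin{equation}
|w_b-G_b-\lambda^Lw_{b+1}|\le2/\sqrt n\le\lambda^L\quad(b<\nu),\qquad
|w_\nu|\le C\sqrt n .
\label{chain}
\end{equation}

Under $\E_b$, the number $w_b$ is known, and $\sqrt n\,G_b$ is a sum of $n$
independent, bounded, centered terms. Each has variance at least
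$c-C\lambda^{2L}\ge c/2$ when $L$ is large. McDiarmid's inequality gives
$\E_be^{cG_b^2}\le2$. By the Berry--Esseen theorem, the conditional probability
that $|G_b-w_b|\le r$ is at most $C(r+n^{-1/2})$. Summing over dyadic values of
$r\ge\lambda^L$ yields
\[
\E_b\Theta_b\le C\lambda^L,\qquad
\Theta_b:=\min\big\{1,\lambda^{2L}(G_b-w_b)^{-2}\big\}.
\]
Different hubs use disjoint symbols, so they are independent under $\E_b$.
Successive conditioning gives
\begin{equation}
\E_J\prod_{i\in I}\prod_{b<\nu}\Theta_{i,b}\le\prod_{i\in I}(C\lambda_i^L)^\nu,
\qquad
\E_J\exp\Big(c\sum_{i\in I}\sum_{b<\nu}G_{i,b}^2\Big)\le2^{M\nu}.
\label{two}
\end{equation}

By the second bound, there is a constant $C_2$ such that
$\sum_{i,b}G_{i,b}^2\le C_2L\nu$ outside an event of probability at most
$\prod_{i\in I}\lambda_i^{L\nu}$. Consider the rest of $\mathcal A$. We may
assume $\lambda^L\le1/2$ and $\nu\ge n$. Then Eq.~(\ref{chain}) and Young's
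inequality give $\sum_bw_b^2\le C(\sum_bG_b^2+\nu+n)\le CL\nu$.
Equation~(\ref{chain}) also gives $\Theta_b\ge(1+|w_{b+1}|)^{-2}$. By the
inequality of arithmetic and geometric means, $\prod_b\Theta_b\ge(CL)^{-\nu}$
for each hub. Markov's inequality and the first bound in Eq.~(\ref{two}) yield
\[
\mathbb{P}_J(\mathcal A)\le\big[1+(CL)^{M\nu}\big]\prod_{i\in I}\lambda_i^{L\nu}.
\]
Since $L\nu=\ell(1-o(1))$, this proves Eq.~(\ref{target}). Taking $L$ large
proves the lemma.
\end{proof}

We can now replace the factor $e^{CMT}$ of Eq.~(\ref{budget}) by one with an
arbitrarily small exponent. Let $\mathcal O_T$ be the sum of $\ell\mathcal O$
over the regular windows before $T$.

\begin{lemma}\label{lem4}
With $\epsilon$ and $n$ as in Lemma~\ref{lem3}, the following holds in all large
networks. For every multiple $T$ of $\ell$ and every function $\Phi\ge0$ of
$(y(T),\omega^{B\setminus J})$,
\[
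\int_{\mathcal R_T}\Phi\,e^{\kappa\mathcal O_T}\,d\Leb\le e^{2\epsilon T}\,\E_Q\Phi .
\]
\end{lemma}

\begin{proof}
Use Eq.~(\ref{change}) and condition on $x(T)$ and $\omega^{B\setminus J}$. By
Lemma~\ref{lem1}(ii), the conditional law of $\omega^J$ is at most
$\exp(CT\sum_{j\in J}p_j)=e^{o(1)T}$ times the uniform law. Fix which windows
are irregular; there are at most $2^{T/\ell}$ choices.

Bound $V$ by Eq.~(\ref{Vreg}) in the regular windows, and by $V\ge-CM$ in the
others. Each resulting factor depends only on the symbols of its own window and
on the final state of that window, which is determined by later symbols. So we
can sum over $\omega^H$ and average over $\omega^J$ one window at a time,
starting with the earliest. A regular window gives at most
$e^{(\epsilon+o(1))\ell}$, by Lemma~\ref{lem3}. An irregular one gives at most
$e^{C\ell}$, and their fraction is at most $\sigma^{1/8}$.
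\end{proof}

\subsection{CAS and the Central Limit Theorem: proof of Theorem~\ref{thm2}}

{\it Part (a).} Take $\Phi=1$ in Lemma~\ref{lem4}. The part of $\mathcal R_T$
where $\mathcal O_T>3\epsilon T/\kappa$ has measure at most $e^{-\epsilon T}$.
Apply the Borel--Cantelli lemma, and recall that $\epsilon$ is arbitrary. For
almost every orbit, all but a fraction $o(1)$ of the windows are regular with
hub $i$ inside.

Each sink of $g_i$ continues to a sink of $g_{p_i}$. When $x_i(t)\in U_i$,
choose $\Xi$ and $\tau_i$ so that $\Xi(t-\tau_i)$ lies in the same interval as
$x_i(t)$. At other times keep the previous choice. Between two changes, $D_i$
must exceed a fixed positive constant. By Eq.~(\ref{disc}), this has frequency
at most $C/k_i$.

After the first $\ell_1$ steps of a regular window with the hub inside,
contraction gives
\[
|x_i(t)-\Xi(t-\tau_i)|\le\sigma+C\sum_{q=1}^{t}\theta^qD_i(t-q)
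\]
for a constant $\theta<1$. By Eq.~(\ref{disc}) and Young's inequality, the right
side has asymptotic mean square at most $C(k_i^{-1}+\overline p_i^{\,2})$.
Chebyshev's inequality proves (a).

{\it Part (b).} We may assume that $u$ is $1$-Lipschitz with
$\langle u\rangle=0$. Use the notation of Sec.~B, with $\mathcal N$ the set of
neighbors of $i$ in $B\setminus J$. Put $W_s=\sqrt k\,\overline u_i(s)$ and
$\hat W_s=\sqrt k\,\hat u_s$. For fixed $n$, Eq.~(\ref{compare}) gives
$W_s=\hat W_s+o(1)$, and $\hat W$ depends only on
$(y(T),\omega^{B\setminus J})$.

Fix $a>0$ and a bounded Lipschitz $\varphi$. The following three events have
probability at most $e^{-c_aT}$ for large $T$, where $c_a>0$ depends on $a$ and
$\varphi$, but not on $n$ or on the (large) network.
\begin{enumerate}
\item $|T^{-1}\sum_{s<T}\varphi(\sqrt kY_s)-\E\varphi(\sqrt kY_0)|>a$. Here
McDiarmid's inequality applies with $\sum c_{j,t}^2\le C\,\mathrm{Lip}(\varphi)^2/T$.
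\item $\sqrt k\sum_{s<T}Y_s'>aT$. Indeed, independence of the $\chi_j(t)$ gives
$\E\exp(\sqrt k\sum_{s<T}Y'_s)\le\exp(CT\sqrt k\,\overline p_i)=e^{o(1)T}$.
\item $k\sum_{s\in\mathcal I}Z_s^2>aT$ for some $\mathcal I\subset[0,T)$ with
$|\mathcal I|\le\eta T$ and one of the two processes $Z$ of Lemma~\ref{lem2}.
This follows from that lemma and a union bound, if $\eta=\eta(a)$ is small.
\end{enumerate}
Outside these events, Eq.~(\ref{compare}) gives, for large $T$,
\[
\Big|\frac1T\sum_{s<T}\varphi(\hat W_s)-\E\varphi(\sqrt kY_0)\Big|
\le C(1+\mathrm{Lip}\,\varphi)\,a,
\qquad
\max_{|\mathcal I|\le\eta T}\frac1T\sum_{s\in\mathcal I}\hat W_s^2\le Ca .
\]
Let $\Phi$ be the indicator that one of these two inequalities fails, and apply
Lemma~\ref{lem4} with $\epsilon<c_a/4$. By the Borel--Cantelli lemma, both hold
along almost every orbit for all large multiples $T$ of $\ell$. Other values of
$T$ add a vanishing error.

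The variable $\sqrt kY_0$ is a normalized sum of $k-O(1)$ independent copies of
$u(X)$, with $X$ uniform. So it converges in law to $\mathcal Z$. Since $a$ is
arbitrary, (b) follows for bounded Lipschitz $\varphi$.

By Theorem~\ref{thm1}, $W$ has asymptotic mean square at most $C$. Thus the
times with $|W_s|>R$ have frequency below $\eta$ once $R$ is large. By the second
inequality, they contribute at most $Ca+o(1)$ to the mean square. This uniform
integrability extends (b) to $\varphi(w)=w$ and $\varphi(w)=w^2$. \qed

\subsection{CAS in scale-free networks}

In the Chung--Lu graph \cite{CL}, node $j$ has weight
$w_j=w(N/j)^{1/(\beta-1)}$, with $w>0$ and $\beta>2$. Edges are independent,
with probabilities $\min\{1,w_iw_j/\sum_lw_l\}$. Isolated nodes are discarded.
Take $\sigma=\alpha/w_1$ with $\alpha<P$. Chernoff bounds give
$p_j\to p_j^*=\alpha j^{-1/(\beta-1)}$ in probability for each fixed $j$. Choose
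$p_0$ different from all $p_j^*$. With probability tending to one, all $p_j$ are
below $P$ and the hubs are the finitely many nodes with $p^*_j>p_0$.

Let $0<\vartheta<\min\{1,\beta-2\}$. Since $\min\{1,x\}\le x^\vartheta$, a hub
satisfies
\[
\E\sum_jA_{ij}k_j\le C\sum_j(w_1w_j/N)^\vartheta w_j\le Cw_1^\vartheta N^{1-\vartheta}.
\]
As $N\asymp w_1^{\beta-1}$, this gives
$\overline p_i=O(w_1^{(\beta-2)(1-\vartheta)-1})$ in probability. As $\vartheta$
approaches its upper bound, the exponent tends to a value at most $-3/4$. Hence
$k_i\overline p_i^{\,2}\to0$.

Each hub has of order $w_1$ neighbors among the nodes $j>N/2$. Such a neighbor
has bounded expected degree, and meets another hub with probability
$O(w_1/N)=o(1)$. So all hypotheses on the graph hold in probability. By passing
to almost surely convergent subsequences, Theorem~\ref{thm2} applies, with its
terms $o(1)$ tending to zero in probability.

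For the sine coupling, $g_p(z)=2z-p\sin2\pi z$. This map is expanding for
$p<1/(2\pi)$. For $1/(2\pi)<p<1/\pi$, the origin is a sink of slope
$\lambda=2-2\pi p\in(0,1)$. Its immediate basin is $(-z_p,z_p)$, where
$z_p=p\sin2\pi z_p$. Convexity on $[0,1/2]$ gives $g_p'\ge g_p'(z_p)>1$ outside
this interval, so $g_p$ is hyperbolic.

Equation~(\ref{cobound}) reads $v(2x)=\lambda v(x)+\sin2\pi x$. It forces the
Fourier coefficients to satisfy $\hat v(1)\ne0$ and
$\hat v(2^r)=\lambda^{-r}\hat v(1)$, which is impossible for continuous $v$. So
the sink is nondegenerate. Theorem~\ref{thm2} therefore applies for every
$\alpha\in(1/(2\pi),1/\pi)$ such that no $p_j^*$ equals $1/(2\pi)$.

\subsection{Losing the constant mean field when a hub folds: proof of Proposition~\ref{prop1}}

Let $n$ be large and odd, and put $k=2^{(n-3)/2}$. Label the leaves by
$l\in\mathbb{Z}/k$. We first prescribe a periodic orbit. The hub rests at
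$z_*=15/16$. The binary expansion of each leaf repeats a sequence of $k$ words of
length $n$, each consisting of three digits followed by zeros. For leaf $l$ the
three digits are $101$ in word $l$, then $111$ in word $l+1$, and $001$ in all
other words.

At times divisible by $n$, the leaves are within $2^{-n}$ of $5/8$, $7/8$ or
$1/8$. At all other times they are at distance at least $1/100$ from these three
points. They always stay that far from $z_*$ and from $2/3$. The position $x_*$
of leaf $l$ at time $ln$ does not depend on $l$.

For $z$ near $z_*$ and $x$ near the points visited by the leaves, set
\[
h_k(z,x)=z_*-2z+\Lambda(x)(z-z_*)+e(x),\qquad h_k(x,z)=-f(x)(z-z_*).
\]
Here $\Lambda=0$ near $1/8$, $5/8$ and $7/8$, and $\Lambda=4$ near the other
visited points. Also $e(x)=x-x_*$ near $5/8$ and $f=1$ near $7/8$, and each of
$e$ and $f$ vanishes near the other visited points. Fixed smooth cutoffs extend
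$h_k$ to $\T^2$ with bounds independent of $k$. Subtract
$\psi(x)\int h_k(z,x')\,dx'$ from $h_k(z,x)$, where $\psi$ is a narrow bump of
mass one at $2/3$. This makes every reduced map the doubling map, and changes
nothing near the orbit.

The prescribed orbit solves Eq.~(\ref{net}), and the dynamics near it is exactly
affine. Suppose leaf $l$ deviates by $d$ at time $ln$. At that time the hub has
slope zero, so its next deviation is $d/k$. By time $(l+1)n$ this has grown to
$4^{n-1}d/k$, and leaf $l$ is the only leaf near $7/8$. One step later, that leaf
deviates by
\[
2^{n+1}d-4^{n-1}d/k^2=0 .
\]
The same formula shows that its deviation remains zero afterwards. Within two
periods, all leaves and the hub are exactly on the orbit. This holds for an open
set of initial conditions. Along the orbit, the sum of $1-\cos2\pi x$ over each
word is $O(1)$. So the time average of the local mean field is $1-O(1/n)$. \qed

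\subsection{CAS in the network of piecewise linear maps}

The map example of Ref.~\cite{CAS} is
\[
x(t+1)=(2I-\sigma\mathcal L)\,x(t)-\omega(t),\qquad x(t)\in[0,1)^N .
\]
Here $\mathcal L=\mathrm{diag}(k_i)-A$, and $\omega(t)$ is the integer vector
removed by reduction modulo $1$.

\begin{proposition}
On any graph, for almost every initial condition,
\[
\limsup_{T\to\infty}\frac1T\sum_{t<T}\big(|\overline x_i(t)-\tfrac12|-\overline p_i\big)_+^2
\le C\,\frac{1+\sum_jp_j}{k_i}.
\]
Let $e_i^2=(1+\sum_jp_j)/k_i+\overline p_i^{\,2}$. If $p_i$ lies in a fixed compact
subset of $(1,2)$, then node $i$ follows the period-two pattern
$\frac12\pm\frac1{2(3-p_i)}$ with asymptotic mean-square error $O(e_i^2)$ and a lag
that changes with frequency $O(e_i^2)$.
\end{proposition}

On the graphs of Sec.~E with $2<\beta<3$, the hubs have
$e_i^2=O(N/w_1^2)+o(1)\to0$ in probability.

\begin{proof}
Let $s_l\ge0$ be the eigenvalues of $\sigma\mathcal L$. Their sum is $\sum_jp_j$.
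Work in an orthonormal eigenbasis, and use $\max\{1,|2-s|\}\ge2e^{-s}$ for
$s\ge0$. The initial conditions with given $\omega(0),\dots,\omega(T-1)$ have
volume at most
\[
C_N\prod_l\max\{1,|2-s_l|\}^{-T}\le C_N\,2^{-NT}e^{T\sum_jp_j},
\]
where $C_N$ does not depend on $T$. If $p_j\le2$, then $\omega_j(t)\in\{0,1\}$.
Otherwise $\omega_j(t)$ takes at most $2e^{p_j}$ values. So any set of itineraries
has Lebesgue measure at most $C_Ne^{2T\sum_jp_j}$ times its probability under
independent uniform symbols.

For $p_j\le2$, the point $x_j(t)$ is within $p_j+2^{-(T-t)}$ of any number whose
binary expansion begins with $\omega_j(t),\dots,\omega_j(T-1)$. For $p_j>2$ we use
$|x_j-\frac12|\le p_j$. Thus
$|\overline x_i(t)-\frac12|\le\overline p_i+|Y_t|+2^{-(T-t)}$, with $Y$ as in
Lemma~\ref{lem2} for $u(x)=x-\frac12$ on $[0,1]$. That lemma and the
Borel--Cantelli lemma give the first claim.

Put $\lambda=2-p_i$, $w=x_i-\frac12$, $\rho=p_i(\overline x_i-\frac12)$ and
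$v=\lambda w+\rho$. While $|\rho|$ is below a small constant,
$w(t+1)=v(t)-\frac12$ if $v(t)\ge0$, and $w(t+1)=v(t)+\frac12$ otherwise. After one
such step, $|w|$ is bounded away from zero and $v$ has the sign of $w$. From then on
the signs alternate. The distance to the orbit $\pm1/(2(1+\lambda))$ is multiplied
by $\lambda$ at each step, up to an error $|\rho|$. The times at which $|\rho|$
exceeds the small constant have frequency $O(e_i^2)$. Each adds $O(1)$ to the sum of
squared distances and causes at most one change of lag. Young's inequality proves the
second claim.
\end{proof}

\end{document}
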